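# A short proof of the Fang–Lai–Ma convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Lai and Ma proved that the inverse $\sigma_k$ flow on a compact Kähler manifold converges under a cone condition. We give a short proof that treats all $1\le k\le n$ at once. The Laplacian estimate follows from two applications of the Chern–Lu inequality, in which the curvature of the evolving metric cancels. No second derivatives of symmetric functions are computed, and there are no third-order terms to estimate. The oscillation bound follows from positivity of the heat kernel and Jensen's inequality.

## 1. Introduction

Let $M$ be a compact connected complex manifold of dimension $n$ with Kähler forms $\omega$ and $\chi_0$, and fix $1\le k\le n$. Write $dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$. For a positive $(1,1)$-form $\chi$ put

$$
\sigma(\chi)=\frac{\chi^{n-k}\wedge\omega^k}{c\,\chi^n},\qquad S(\chi)=\sigma(\chi)^{1/k},\qquad\text{where}\quad c=\frac{\int_M\chi_0^{n-k}\wedge\omega^k}{\int_M\chi_0^n}.
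$$

We study the flow

$$
\dot\varphi=1-S(\chi),\qquad \chi=\chi_0+dd^c\varphi>0,\qquad \varphi|_{t=0}=0. \tag{1}
$$

This is the flow of [FLM], with time rescaled by the constant $\big(\binom nk c\big)^{1/k}$.

**Theorem** ([FLM, Theorem 1.1]). *Suppose that some Kähler form $\chi'=\chi_0+dd^c\psi$ satisfies the cone condition*

$$
nc\,\chi'^{\,n-1}-(n-k)\,\chi'^{\,n-k-1}\wedge\omega^k>0. \tag{2}
$$

*Then (1) has a smooth solution for all $t\ge0$. It converges in $C^\infty$ to a function $\varphi_\infty$ such that $\chi_\infty=\chi_0+dd^c\varphi_\infty$ is Kähler and*

$$
\chi_\infty^{n-k}\wedge\omega^k=c\,\chi_\infty^n .
$$

Terms with the factor $n-k$ are omitted when $k=n$. The proof also shows that the convergence is exponential.

### Previous proofs

The case $k=1$ is due to Song and Weinkove [SW], building on [Ch, W1, W2]. For $k=n$ the limiting equation is Yau's [Y].

The general proof in [FLM] computes the Hessian of the operator and controls the resulting third-order terms by a strong concavity inequality for $\sigma_k$. Collins and Székelyhidi [CS] streamlined this estimate, and theirs is the simplest version I know. They solve the elliptic equation, with mixed terms allowed, by a continuity method that starts from Yau's theorem. They still need the Hessian computation, the strong concavity inequality and Weinkove's Moser iteration. Sun [Su] proves convergence of flows with mixed terms, again using strong concavity.

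A second route is the general theory of $C$-subsolutions [G, Sz], extended to flows by Phong and Tô [PT]. It uses the Alexandrov–Bakelman–Pucci (ABP) inequality, a longer second-order estimate that involves the gradient, and a separate gradient estimate. Recent elliptic developments of this theory include [FM, GS].

### What is new

The contribution is the proof. We keep Weinkove's order of argument, with the trace estimate before the oscillation bound, and replace its technical steps as follows.

| Step | Earlier proofs | Here |
|---|---|---|
| Second-order inequality | Hessian of the operator, concavity inequalities, third-order terms | One Chern–Lu inequality, used twice |
| Use of the cone condition | Cases according to the size of the eigenvalues | One tangent plane inequality |
| Oscillation bound | Moser iteration and Tian's $\alpha$-invariant, or ABP | Positivity of the heat kernel of $\omega$ |
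| Comparison of different times | Monotone functionals on potentials | Jensen's inequality for a time average |

The same Chern–Lu inequality also gives the convexity of $S$, so no facts about symmetric functions are imported.

Beyond textbook Kähler geometry and linear analysis, we use only short-time existence and the Evans–Krylov theorem, as the earlier flow proofs do. The latter is stated in Section 5 and is applied only after uniform parabolicity has been proved.

## 2. The Chern–Lu inequality

Let $g$ be a Hermitian metric on a holomorphic vector bundle $V$. In a holomorphic frame, its curvature in the $(1,0)$-direction $\xi$ is the Hermitian form $R^g(\xi,\bar\xi)=-g_{\xi\bar\xi}+g_\xi g^{-1}g_{\bar\xi}$. Set

$$
K^g(\xi,e)=R^g(\xi,\bar\xi,e,\bar e)/|e|_g^2 .
$$

A nonvanishing holomorphic section $s$ satisfies $(|s|^2)_\xi=\langle\nabla_\xi s,s\rangle$ and $(|s|^2)_{\xi\bar\xi}=|\nabla_\xi s|^2-R(\xi,\bar\xi,s,\bar s)$. By Cauchy–Schwarz,

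$$
(\log|s|^2)_{\xi\bar\xi}\ge-R(\xi,\bar\xi,s,\bar s)/|s|^2. \tag{3}
$$

Inequalities of the following kind are classical in the theory of the Schwarz lemma; see [L, N].

**Lemma 1.** *Let $g,h$ be Hermitian metrics on $V$, and let $1\le m\le\operatorname{rank}V$. Let $P$ be the $m$-th elementary symmetric function of the eigenvalues $\mu_i$ of $h$ with respect to $g$. At a given point, let $(e_i)$ be an orthogonal basis of eigenvectors. Then*

$$
(\log P)_{\xi\bar\xi}\ \ge\ \sum_i\frac{\partial\log P}{\partial\log\mu_i}\,\big(K^g-K^h\big)(\xi,e_i).
$$

*Proof.* Let $s$ be the identity map $(\Lambda^mV,g)\to(\Lambda^mV,h)$. It is a holomorphic section of the Hermitian bundle of homomorphisms between these bundles.

Normalize $|e_i|_g=1$. For $|I|=m$ write $e_I=\bigwedge_{i\in I}e_i$ and $\mu_I=\prod_{i\in I}\mu_i$. The $e_I$ are $g$-orthonormal and $h$-orthogonal, so $|s|^2=\sum_I\mu_I=P$.

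The curvature endomorphisms $\Theta^g,\Theta^h$ of $V$ in the direction $\xi$ have diagonal entries $K^g(\xi,e_i)$ and $K^h(\xi,e_i)$. They act on $\Lambda^mV$ as derivations. Hence

$$
-R(\xi,\bar\xi,s,\bar s)=\sum_I\big\langle(\Theta^g-\Theta^h)e_I,e_I\big\rangle_h=\sum_I\mu_I\sum_{i\in I}\big(K^g-K^h\big)(\xi,e_i).
$$

Since $\sum_{I\ni i}\mu_I=\mu_i\,\partial P/\partial\mu_i$, the lemma is (3). ∎

We identify real $(1,1)$-forms with Hermitian forms. At a point of $M$, choose an $\omega$-orthonormal basis $(e_i)$ in which $\chi$ is diagonal, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n>0$. Then

$$
\sigma(\chi)=\frac1{\binom nk c}\sum_{|I|=k}\ \prod_{i\in I}\lambda_i^{-1}. \tag{4}
$$

Let $\ell_\chi=-DS|_\chi$ be minus the differential of $S$ at $\chi$. The function $\sigma$ is a quotient of sums of principal minors, so its first variation at a diagonal matrix involves only diagonal entries. Since $S$ is homogeneous of degree $-1$, we obtain

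$$
\ell_\chi(\beta)=\sum_i a_i\beta_{i\bar i},\qquad a_i=-\frac{\partial S}{\partial\lambda_i}>0,\qquad \sum_i a_i\lambda_i=S. \tag{5}
$$

**Corollary 2.** *At each point, $S$ is convex on the cone of positive forms. Thus, for $\chi,\theta>0$,*

$$
S(\theta)\ge S(\chi)+\ell_\chi(\chi-\theta). \tag{6}
$$

*Proof.* Fix the point and a Hermitian form $\beta$. On the trivial bundle over a small disc in $\mathbb C$, take $g(z)=\chi+(z+\bar z)\beta$ and the constant metric $h=\omega$. Then $R^g=\beta g^{-1}\beta\ge0$ and $R^h=0$. Lemma 1 with $m=k$ gives $\frac{d^2}{dr^2}\log\sigma(\chi+r\beta)\ge0$. So $\log S$ is convex, and hence so is $S$. ∎

## 3. The trace estimate

By (5), the flow is parabolic, so it has a smooth solution on a maximal interval $[0,T_{\max})$. Put

$$
Lf=\ell_\chi(dd^cf),\qquad \Delta f=\operatorname{tr}_\omega dd^cf,\qquad \tau=\operatorname{tr}_\omega\chi,\qquad u=\varphi-\psi .
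$$

Then $\chi=\chi'+dd^cu$. All constants below are independent of time.

Differentiating (1) gives $(\partial_t-L)\dot\varphi=0$. By the maximum principle, $\dot\varphi$ is bounded and

$$
S(\chi)\le S_0:=\max_M S(\chi_0). \tag{7}
$$

The next lemma is the main point. For Monge–Ampère equations, the link between the Aubin–Yau estimate and the Chern–Lu inequality is explained in [R, §7].

**Lemma 3.** *There is $B>0$, depending only on $\omega$, such that*

$$
(\partial_t-L)\log\tau\le B\sum_i a_i .
$$

*Proof.* Let $X_{ij}=R^\chi(e_i,\bar e_i,e_j,\bar e_j)$ and $W_{ij}=R^\omega(e_i,\bar e_i,e_j,\bar e_j)$. Both are symmetric in $i,j$, because both metrics are Kähler.

Apply Lemma 1 to $T^{1,0}M$ with $(g,h,m)=(\chi,\omega,k)$. Here $\mu_i=1/\lambda_i$, the function $\log S-\frac1k\log P$ is constant, and $\partial\log S/\partial\log\mu_i=a_i\lambda_i/S$. Therefore

$$
S_{j\bar j}\ \ge\ S\,(\log S)_{j\bar j}\ \ge\ \sum_i a_i\,(X_{ij}-\lambda_iW_{ij}).
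$$

Apply it again with $(g,h,m)=(\omega,\chi,1)$. Now $\mu_j=\lambda_j$ and $P=\tau$, so

$$
\tau\,(\log\tau)_{i\bar i}\ \ge\ \sum_j(\lambda_jW_{ij}-X_{ij}).
$$

Since $\dot\tau=\Delta\dot\varphi=-\sum_jS_{j\bar j}$, the terms $X_{ij}$ cancel:

$$
\tau\,(\partial_t-L)\log\tau=-\sum_jS_{j\bar j}-\sum_ia_i\,\tau(\log\tau)_{i\bar i}\ \le\ \sum_{i,j}a_i(\lambda_i-\lambda_j)W_{ij}.
$$

Finally, $|\lambda_i-\lambda_j|\le\tau$ and the $W_{ij}$ are bounded. ∎

The cone condition is used only in the following lemma. The idea of enlarging a subsolution in one direction and using convexity comes from [G, Sz, CS, Su].

**Lemma 4.** *There are $\varepsilon,\delta,N>0$ such that*

$$
(\partial_t-L)u\ \ge\ \delta+\varepsilon\sum_i a_i-\frac N\tau .
$$

*Proof.* Choose $\varepsilon>0$ so that $\eta=\chi'-\varepsilon\omega$ is positive and still satisfies (2), with the same $c$. For an $\omega$-unit $(1,0)$-covector $\zeta$ and a constant $Q>0$, let

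$$
\pi=\tfrac{\sqrt{-1}}2\,\zeta\wedge\bar\zeta,\qquad \theta=\eta+Q\pi .
$$

Since $\pi\wedge\pi=0$,

$$
c\,\theta^n-\theta^{n-k}\wedge\omega^k=c\,\eta^n-\eta^{n-k}\wedge\omega^k+Q\,\big(nc\,\eta^{n-1}-(n-k)\eta^{n-k-1}\wedge\omega^k\big)\wedge\pi .
$$

The coefficient of $Q$ is positive, and the bundle of unit covectors is compact. So we can fix $Q$ making the right side positive for all $\zeta$, and then $\delta>0$ such that $S(\theta)\le1-\delta$ for all $\zeta$.

Take $\zeta$ dual to $e_1$. Since $\chi-\theta=dd^cu+\varepsilon\omega-Q\pi$, inequality (6) gives

$$
1-\delta\ \ge\ S(\chi)+Lu+\varepsilon\sum_i a_i-Qa_1 .
$$

Now $1-S(\chi)=\dot u$. By (5) and (7), $a_1\le S/\lambda_1\le nS_0/\tau$. Take $N=nQS_0$. ∎

Set $A=B/\varepsilon$. Lemmas 3 and 4 give

$$
(\partial_t-L)(\log\tau-Au)\le A\,(N/\tau-\delta).
$$

Fix $T<T_{\max}$. At a maximum point of $\log\tau-Au$ on $M\times[0,T]$, either $t=0$ or $\tau\le N/\delta$. In both cases $\tau\le C_0$ there, with $C_0$ independent of $T$. Hence, on $M\times[0,T]$,

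$$
\tau\le C_0\,e^{Av},\qquad\text{where}\quad v=u-\min_{M\times[0,T]}u\ \ge0. \tag{8}
$$

## 4. The oscillation bound

Weinkove [W1, W2] showed by Moser iteration that an estimate like (8) controls the oscillation. Here is a direct argument.

**Lemma 5.** *Fix $A,D>0$. For each $b\ge0$ there is a constant $H(b)$ such that every smooth $f\ge0$ on $M$ with*

$$
-D\le\Delta f\le De^{Af},\qquad \min_M f\le b,
$$

*satisfies $\max_M f\le H(b)$.*

*Proof.* If $\Delta q\ge-K$ for a constant $K$, then $e^{r\Delta}q\ge q-Kr$, because $\partial_r e^{r\Delta}q=e^{r\Delta}\Delta q\ge-K$. We apply this to $f$ and to $w=e^{-Af}$, which satisfies

$$
\Delta w\ge-Aw\,\Delta f\ge-AD .
$$

Fix $r=e^{-Ab}/(2AD)$. The heat kernel of $\Delta$ at time $r$ lies between two positive constants $p_-$ and $p_+$. Let $f^*=\max f$. Evaluating $e^{r\Delta}w$ at a minimum point of $f$, and $e^{r\Delta}(f^*-f)$ at a maximum point of $f$, we get

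$$
p_+\int_M w\ \ge\ e^{-Ab}-ADr=\tfrac12e^{-Ab},\qquad\quad p_-\int_M(f^*-f)\ \le\ Dr .
$$

Since $w\le1$ and $fw\le1/A$, we have $f^*w\le(f^*-f)+1/A$. Integrating gives

$$
f^*\le 2p_+e^{Ab}\Big(\frac{Dr}{p_-}+\frac{\operatorname{Vol}(M,\omega)}A\Big).\qquad ∎
$$

The minimum in (8) may be attained before time $T$, so we need to compare different times. By the definition of $c$, every Kähler form $\theta\in[\chi_0]$ satisfies

$$
\int_M(\sigma(\theta)-1)\,\theta^n=0. \tag{9}
$$

**Lemma 6.** *If $0\le t_0\le T<T_{\max}$, then $\varphi(x,T)\le\varphi(x,t_0)$ for some $x\in M$.*

*Proof.* We may assume $t_0<T$. The average $\bar\chi=\frac1{T-t_0}\int_{t_0}^T\chi\,dt$ is a Kähler form in $[\chi_0]$. By (9), $S(\bar\chi)=1$ at some point $x$. At that point, Corollary 2 and Jensen's inequality give

$$
\frac{\varphi(x,T)-\varphi(x,t_0)}{T-t_0}=1-\frac1{T-t_0}\int_{t_0}^TS(\chi)\,dt\ \le\ 1-S(\bar\chi)=0.\qquad ∎
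$$

**Proposition 7.** *There is a constant $C$ such that, on $[0,T_{\max})$,*

$$
\operatorname{osc}_M\varphi\le C,\qquad C^{-1}\omega\le\chi\le C\omega .
$$

*Proof.* Fix $T$ and take $v$ as in (8). Since $\Delta v=\tau-\operatorname{tr}_\omega\chi'$, we have $-D\le\Delta v\le De^{Av}$, with $D$ independent of $T$.

At some time $t_0\le T$ we have $\min_M v(\cdot,t_0)=0$. Lemma 5, Lemma 6 and Lemma 5 again give, in turn,

$$
\max_M v(\cdot,t_0)\le H(0),\qquad \min_M v(\cdot,T)\le H(0),\qquad \max_M v(\cdot,T)\le H(H(0)).
$$

This bounds $\operatorname{osc}_M\varphi$ at time $T$, and by (8) it bounds $\tau$ at time $T$. Both bounds are independent of $T$.

By (4) and (7), every product of $k$ of the eigenvalues $\lambda_i$ has a uniform positive lower bound. As the eigenvalues are bounded above, each has a uniform positive lower bound. ∎

## 5. Long-time existence and convergence

### Higher derivatives

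We use the parabolic Evans–Krylov theorem in the following standard form [K, LW].

> Let $\mathcal L_\nu f=\sum a_\nu^{pq}(x)\,\partial_p\partial_qf+b_\nu(x)$ be a family of operators on the unit ball $B_1\subset\mathbb R^d$. Assume that $\kappa^{-1}I\le(a_\nu^{pq})\le\kappa I$ and that all $a_\nu^{pq}$ and $b_\nu$ have $C^2$ norm at most $\kappa$. Let $f$ be a smooth solution of $\partial_tf=\inf_\nu\mathcal L_\nu f$ on $B_1\times[0,2r]$ with $|f|\le\kappa$. Then $\|f\|_{C^{2+\alpha,1+\alpha/2}(B_{1/2}\times[r,2r])}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $d,\kappa,r$.

The reduction to this real statement follows [YW, TWWY]. Fix $r>0$ with $2r<T_{\max}$, and cover $M$ by finitely many half-size coordinate balls. On a ball centered at $x_0$, write $\chi_0=dd^c\rho$. On a time interval $[t_0,t_0+2r]\subset[0,T_{\max})$, put

$$
f=\rho+\varphi-\varphi(x_0,t_0).
$$

This function is uniformly bounded, because $\operatorname{osc}_M\varphi$ and $\dot\varphi$ are.

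By Proposition 7, the matrix of $\chi=dd^cf$ stays in a fixed compact set $\mathcal K$ of positive Hermitian matrices. Using (6) with $\chi$ and $\theta$ interchanged, we can write the flow as

$$
\partial_tf=\min_{\theta\in\mathcal K}\big\{1-S(\theta)+\ell_\theta(dd^cf-\theta)\big\}.
$$

By (5) and compactness, the operators in braces are uniformly elliptic real operators with uniformly smooth coefficients. So the theorem applies. Differentiating (1) and using Schauder estimates, we bound all derivatives of $\varphi$ of positive order uniformly on $M\times[r,T_{\max})$.

If $T_{\max}$ were finite, $\varphi$ would extend smoothly to $t=T_{\max}$ with $\chi\ge C^{-1}\omega$, and the flow could be continued. Hence $T_{\max}=\infty$.

### Convergence

Write $\sigma=\sigma(\chi)$ and consider

$$
E(t)=\int_M(\sigma-1)^2\chi^n=\int_M\sigma^2\chi^n-\int_M\chi_0^n,
$$

where the equality follows from (9). For $k=1$ the monotonicity of this energy appears in [Ch]. We deduce exponential decay from the Poincaré inequality, in the manner of [Ca].

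Differentiate $\sigma\chi^n=c^{-1}\chi^{n-k}\wedge\omega^k$ with respect to $\chi$ in a direction $\beta$. This gives

$$
\beta\wedge\Omega=-D\sigma(\beta)\,\chi^n=kS^{k-1}\ell_\chi(\beta)\,\chi^n,\qquad \Omega:=n\sigma\chi^{n-1}-\tfrac{n-k}c\,\chi^{n-k-1}\wedge\omega^k. \tag{10}
$$

Since $d\Omega=n\,d\sigma\wedge\chi^{n-1}$, we have $d(n\sigma^2\chi^{n-1}-2\sigma\Omega)=-2\,d\sigma\wedge\Omega$. Now use Stokes' theorem, (10) and $d\sigma=-kS^{k-1}d\dot\varphi$:

$$
\dot E=\int_M dd^c\dot\varphi\wedge(n\sigma^2\chi^{n-1}-2\sigma\Omega)=2\int_M d\sigma\wedge d^c\dot\varphi\wedge\Omega=-2\int_M\ell_\chi(d\sigma\wedge d^c\sigma)\,\chi^n .
$$

By Proposition 7, it follows that $\dot E\le-C^{-1}\int_M|d\sigma|_\omega^2\,\omega^n$.

By (9), $\sigma$ has mean $1$ with respect to $\chi^n$. Proposition 7 and the Poincaré inequality for $\omega$ therefore give

$$
E=\min_{y\in\mathbb R}\int_M(\sigma-y)^2\chi^n\le C\min_{y\in\mathbb R}\int_M(\sigma-y)^2\omega^n\le C'\int_M|d\sigma|_\omega^2\,\omega^n .
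$$

Thus $\dot E\le-\gamma E$ for some $\gamma>0$. Since $|\dot\varphi|=|S-1|\le|\sigma-1|$, the $L^2$ norm of $\dot\varphi$ decays exponentially.

All Sobolev norms of $\dot\varphi$ are bounded, and $\|\dot\varphi\|_{H^j}^2\le C_j\|\dot\varphi\|_{L^2}\|\dot\varphi\|_{H^{2j}}$. By Sobolev embedding, every $C^j$ norm of $\dot\varphi$ decays exponentially. Hence $\varphi$ converges exponentially in $C^\infty$ to some $\varphi_\infty$. The limit satisfies $\chi_\infty\ge C^{-1}\omega$ and $S(\chi_\infty)=1$. This proves the theorem. ∎

**Remark.** The same formulas give the two complements to the theorem in [FLM].

- *The cone condition is necessary.* If $\sigma(\chi)=1$, then (10) shows that $\Omega>0$. This is (2) with $\chi'=\chi$.
- *The solution is unique in its class.* If $S(\chi)=S(\chi+dd^cf)=1$, then (6) gives $\ell_\chi(dd^cf)\ge0$. By the strong maximum principle, $f$ is constant.
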